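\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IE}{\mathbb E}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\law}{\Longrightarrow}

\title{Long rods in random interlacements and the pinned free field:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sznitman proved that the scaled differences of the times spent by random
interlacements on $\IZ^3$ in long parallel rods converge to the planar Gaussian
free field pinned at the origin, multiplied in the main regime by an independent
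Bessel variable. We give a short proof. Averaging the Feynman--Kac equation with
imaginary potential along each rod reduces the problem to one scalar linear
equation. The argument covers all regimes at once. It also gives the joint limit
of the occupation times and their differences, in continuous and in discrete time.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the limit theorem of Sznitman \cite{SzGFF} that links
random interlacements on $\IZ^3$ with the two-dimensional Gaussian free field.
Our aim is to show that it follows from a short linear computation.

We begin with the model; details are in Section~\ref{sec1}. Random interlacements
on $\IZ^d$, $d\ge3$, introduced in \cite{SzVac}, are a Poisson cloud of doubly
infinite random walk trajectories, each carrying a nonnegative label. In
continuous time, the steps last independent exponential times of mean one. The
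occupation time $L_{x,u}$ is the total time that the trajectories with label at
most $u$ spend at $x$. For $d=3$ and $N>1$, the rods and their occupation times are
\begin{equation}\label{0.1}
J_y=\{y\}\times J,\quad J=\{1,\dots,N\},\qquad
\cL_{y,u}=\sum_{x\in J_y}L_{x,u},\qquad y\in\IZ^2 .
\end{equation}
The pinned free field $(\psi_y)_{y\in\IZ^2}$ is the centered Gaussian field with
\begin{equation}\label{0.2}
E[\psi_y\psi_{y'}]=3\bigl(a(y)+a(y')-a(y-y')\bigr),
\end{equation}
where $a$ is the potential kernel of planar simple random walk. We write $\law$
for convergence in law of all finite-dimensional marginals.

The main result of \cite{SzGFF} (Theorem 4.2 there, with its companion
Theorem 4.9) concerns two regimes. If $u_N=\alpha\log N/N$ with $\alpha>0$, then
\begin{equation}\label{0.3}
\Bigl(\frac{\cL_{y,u_N}-\cL_{0,u_N}}{\sqrt{\log N}}\Bigr)_{y}\law(R\psi_y)_y,
\qquad
\Bigl(\frac{\cL_{y,u_N}}{\log N}\Bigr)_{y}\law(R^2)_y,
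\end{equation}
where $R$ is independent of $\psi$ and is distributed as the position at time
$\frac3{2\pi}$ of a zero-dimensional Bessel process started at $\sqrt\alpha$. If
instead $Nu_N/\log N\to\infty$, then
\begin{equation}\label{0.4}
\Bigl(\frac{\cL_{y,u_N}-\cL_{0,u_N}}{\sqrt{Nu_N}}\Bigr)_{y}\law(\psi_y)_y,
\qquad
\Bigl(\frac{\cL_{y,u_N}}{Nu_N}\Bigr)_{y}\law(1)_y .
\end{equation}
We obtain these four statements from a single joint limit,
Theorem~\ref{theo4.1}. Remark 4.10(2) of \cite{SzGFF} points out that such a joint
limit is what is missing there for the discrete time version of \eqref{0.3}. That
version is derived in Remark~\ref{rem4.3}.

We know of no earlier proof of \eqref{0.3} besides the original one. The
isomorphism theorem of \cite{SzIso} gives a quick proof of the other limit theorem
in \cite{SzGFF}, on single sites as $u\to\infty$. It does not transfer \eqref{0.3}
in the same way: the squared free field that it adds to $L_{\cdot,u}$ contributes
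fluctuations of order $\sqrt N$ to the difference of two rods, against a signal of
order $\sqrt{\log N}$. Analogues of \eqref{0.3} and \eqref{0.4} for random walk on
the two-dimensional torus appear in \cite{SzTor}, and an isomorphism theorem for
the pinned field in \cite{Rod}. Gaussian limits with random variance are also
classical for zero-sum additive functionals of null recurrent processes, see
\cite{Kes,Kas}. None of these results is used below.

Here is the idea of the proof. In \cite{SzGFF}, the logarithm of the
characteristic function of $\sum_xV(x)L_{x,u}$ is expanded in powers of $GV$,
where $G$ is the Green operator. In the case of \eqref{0.3} the operator $GV$ has
norm of order $\sqrt{\log N}$. Most of the work goes into finding cancellations in
its powers, and into following the influence of the ends of the rods through
these powers. We make no expansion. The logarithm equals $iu\sum_xV(x)\phi(x)$,
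where $\phi=1+iG(V\phi)$. Since $\phi$ is itself a characteristic function, the
bound $|\phi|\le1$ is free. Since $V$ is constant on each rod, only the averages
of $\phi$ over the rods matter. We therefore average the equation over each rod.
Up to negligible errors, this gives a closed system for the averages, in which
the divergent part of $G$ and the main end effect are the same for all rods.

The two ingredients have precedents. The equation for $\phi$ goes back to Kac, see
\cite{FP}. For real potentials it has been used in the study of interlacements in
\cite{LS,CN}, and Lemma~\ref{lem2.1} is a version of Theorem 2.1 of \cite{SzGFF}
without the smallness assumption. Lemma~\ref{lem3.1} is an averaged variant of
Lemma 1.1 of \cite{SzGFF}, from which we borrow the splitting of the walk into
independent horizontal and vertical parts. Both lemmas are proved in full. What is
new is their combination in Section~\ref{sec4}.

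The note is arranged as follows. Section~\ref{sec1} lists the classical facts we
need. Section~\ref{sec2} computes the characteristic functional of the occupation
times, and Section~\ref{sec3} the potential of a rod. Section~\ref{sec4} proves
\eqref{0.3} and \eqref{0.4}. Section~\ref{sec5} and the remarks are not needed for
this. They show that the determinant formula and the high level limit of
\cite{SzGFF} also follow from Lemma~\ref{lem2.1}.

Constants implicit in $O(\cdot)$, and rates implicit in $o(\cdot)$, may depend on
the test functions and on the sequence of levels, which are fixed in each proof.

\section{Notation and classical facts}\label{sec1}

This section fixes notation and states everything that we take from the literature.

Let $d\ge3$. Under $P_x$, the process $(X_s)_{s\ge0}$ is simple random walk on
$\IZ^d$ with jump rate one, started at $x$. For complex functions we set
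$(f,h)=\sum_xf(x)h(x)$, with no conjugation. The Green function and the Green
operator are
\[
g(x)=\int_0^\infty P_0[X_s=x]\,ds=g(-x),\qquad Gf(x)=\sum_{x'}g(x-x')f(x').
\]
For a finite set $K$ and $x\in K$, let $e_K(x)$ be the probability that the walk
from $x$ never visits $K$ after its first jump, and let $e_K=0$ off $K$. One has
(see \cite[p.~300]{Spi} and \cite[Theorem 1.5.4]{Law})
\begin{gather}
Ge_K=1\quad\text{on }K,\label{1.1}\\
g(x)\sim\frac{3}{2\pi|x|}\quad\text{as }|x|\to\infty,\text{ when }d=3.\label{1.2}
\end{gather}
About interlacements we use only the following part of their definition
(see \cite[(0.1), (0.2)]{SzGFF}). For finite $K$,
\begin{equation}\label{1.3}
\begin{minipage}{0.84\textwidth}
the trajectories with label at most $u$ that meet $K$, followed from their first
visit to $K$, form a Poisson point process with intensity $u\sum_xe_K(x)P_x$, and
for $x\in K$, $L_{x,u}$ is the total time they spend at $x$.
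\end{minipage}
\end{equation}
Expectation for the interlacement is denoted by $\IE$.

Next, let $(Y_j)$ be discrete time simple random walk on $\IZ^2$ started at $0$.
Let $\mu$ be the uniform probability on $[-\pi,\pi]^2$ and
$\chi(\theta)=\frac12(\cos\theta_1+\cos\theta_2)$. By Fourier inversion and
dominated convergence, the potential kernel is
\begin{equation}\label{1.4}
a(y)=\lim_n\sum_{j=0}^n\bigl(P[Y_j=0]-P[Y_j=y]\bigr)
=\int\frac{1-\cos(y\cdot\theta)}{1-\chi(\theta)}\,d\mu(\theta).
\end{equation}
If $W:\IZ^2\to\IR$ has finite support and $\sum_yW(y)=0$, then by \eqref{0.2} and
\eqref{1.4} the variance of $\sum_yW(y)\psi_y$ is
\begin{equation}\label{1.5}
\cE(W)=-3\sum_{y,y'}W(y)W(y')\,a(y-y')
=3\int\frac{|\sum_yW(y)e^{iy\cdot\theta}|^2}{1-\chi(\theta)}\,d\mu(\theta)\ \ge0 .
\end{equation}

Finally, for $\beta>0$ let $S_\beta$ be the sum of a Poisson number, with mean
$1/\beta$, of independent exponential variables with mean $\beta$. Let $S_0=1$.
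Then for all $\beta\ge0$,
\begin{equation}\label{1.6}
E[e^{-\lambda S_\beta}]=\exp\Bigl\{-\frac{\lambda}{1+\beta\lambda}\Bigr\},
\qquad\lambda\in\IC,\ \operatorname{Re}\lambda\ge0 .
\end{equation}
If $R$ is the position at time $\tau$ of a zero-dimensional Bessel process started
at $\sqrt\alpha$, then $E[e^{-\lambda R^2}]=\exp\{-\alpha\lambda/(1+2\tau\lambda)\}$
for $\lambda\ge0$, see \cite[Chapter XI, \S1]{RY}. Hence
\begin{equation}\label{1.7}
\text{the variable $R$ in \eqref{0.3} has the law of $\sqrt{\alpha S_\beta}$,
with }\beta=\frac{3}{\pi\alpha}.
\end{equation}

\section{Characteristic functional of occupation times}\label{sec2}

We express the law of the occupation times through the solution of a linear
equation. The main case is that of a purely imaginary potential $F$.

\begin{lemma}\label{lem2.1}
Let $F:\IZ^d\to\IC$ have finite support and $\operatorname{Re}F\le0$, and set
$\phi(x)=E_x[\exp\int_0^\infty F(X_s)\,ds]$. Then
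\begin{equation}\label{2.1}
|\phi|\le1,\qquad\phi=1+G(F\phi),\qquad
\IE\bigl[e^{(F,L_{\cdot,u})}\bigr]=e^{u(F,\phi)}\quad\text{for }u\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $E_x\int_0^\infty|F(X_s)|\,ds=G|F|(x)<\infty$, we can define
$A_s=\int_s^\infty F(X_r)\,dr$. We have $|e^{A_s}|\le1$, so $|\phi|\le1$.
Differentiating $s\mapsto e^{A_s}$ gives
\[
e^{A_0}-1=\int_0^\infty F(X_s)\,e^{A_s}\,ds .
\]
Taking expectations, with Fubini's theorem and the Markov property at time $s$,
yields $\phi-1=G(F\phi)$. Let $K$ be the support of $F$. By \eqref{1.3} and the
exponential formula for Poisson processes,
$\IE[e^{(F,L_{\cdot,u})}]=e^{u(e_K,\phi-1)}$. By the symmetry of $G$ and \eqref{1.1},
\[
(e_K,\phi-1)=(e_K,G(F\phi))=(Ge_K,F\phi)=(F,\phi).\qedhere
\]
\end{proof}

\begin{remark}\label{rem2.2}
The lemma contains the determinant formula (0.3) of \cite{SzGFF}. Let $V\ge0$ be
supported in a finite set $K$. For $I\subseteq K$, let $G_I$ be the positive
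definite matrix $(g(x-x'))_{x,x'\in I}$, $g_I$ its determinant, $c_I$ the sum of
its cofactors, and $V_I=\prod_{x\in I}V(x)$, with $g_\emptyset=V_\emptyset=1$ and
$c_\emptyset=0$. View $V$ as a diagonal matrix and put $D=\mathrm{Id}+G_KV$.
Expansion in principal minors gives $\det D=\sum_Ig_IV_I>0$. So for $F=-V$ we have
$\phi=D^{-1}\mathbf1$ on $K$. Using the formula for the determinant of a rank one
perturbation twice, we get
\[
\bigl(1+(V,\phi)\bigr)\det D
=\det\bigl(\mathrm{Id}+(G_K+\mathbf1\mathbf1^{T})V\bigr)=\sum_I(g_I+c_I)V_I .
\]
Hence $\IE[e^{-(V,L_{\cdot,u})}]=\exp\{-u\sum_Ic_IV_I/\sum_Ig_IV_I\}$.
\end{remark}

\section{The potential of a long rod}\label{sec3}

In this section and the next, $d=3$, and points of $\IZ^3$ are written $(y,z)$
with $y\in\IZ^2$, $z\in\IZ$. We need one estimate on the Green function, and only
on average along a rod. By \eqref{1.2},
\begin{equation}\label{3.1}
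\kappa_N\stackrel{\rm def}{=}\sum_{|k|\le N}g(0,k)\sim\frac3\pi\log N .
\end{equation}

\begin{lemma}\label{lem3.1}
For $y\in\IZ^2$ and $z\in J$,
\begin{equation}\label{3.2}
\sum_{z'\in J}g(y,z'-z)=\kappa_N-\rho_N(z)-\frac32\,a(y)+\delta_N(y,z),
\end{equation}
where $\rho_N$ and $\delta_N$ are nonnegative and, as $N\to\infty$ with $y$ fixed,
\begin{equation}\label{3.3}
\frac1N\sum_{z\in J}\rho_N(z)=O(1),\qquad
\frac1N\sum_{z\in J}\delta_N(y,z)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The horizontal and vertical components of $X$ are independent walks with jump
rates $\frac23$ and $\frac13$. Let $q_s$ be the law of the vertical one at time
$s$, when started at $0$. Fourier inversion for the horizontal one gives
\[
b(y,k)\stackrel{\rm def}{=}g(0,k)-g(y,k)
=\int_0^\infty q_s(k)\int\bigl(1-\cos(y\cdot\theta)\bigr)\,
e^{-\frac23s(1-\chi(\theta))}\,d\mu(\theta)\,ds .
\]
Thus $b\ge0$, and $\sum_kb(y,k)=\frac32a(y)$ by Tonelli's theorem and \eqref{1.4}.
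Summing $g(y,k)=g(0,k)-b(y,k)$ over the $k$ with $z+k\in J$, we obtain \eqref{3.2} with
\[
\rho_N(z)=\sum_{|k|\le N:\ z+k\notin J}g(0,k),\qquad
\delta_N(y,z)=\sum_{k:\ z+k\notin J}b(y,k).
\]
For given $k$, exactly $|k|\wedge N$ points $z\in J$ satisfy $z+k\notin J$. So the
two averages in \eqref{3.3} equal
\[
\frac1N\sum_{|k|\le N}|k|\,g(0,k)\qquad\text{and}\qquad
\sum_k\Bigl(\frac{|k|}N\wedge1\Bigr)\,b(y,k).
\]
The first is bounded by \eqref{1.2}. The second tends to $0$ by dominated convergence.
\end{proof}

\section{The limit theorem for long rods}\label{sec4}

We now prove the joint limit, and read off \eqref{0.3} and \eqref{0.4} from it.

\begin{theorem}\label{theo4.1}
Let $u_N>0$ satisfy $Nu_N/\log N\to\alpha\in(0,\infty]$. Set $\beta=3/(\pi\alpha)$,
with $\beta=0$ if $\alpha=\infty$. Then, with $S_\beta$ and $\psi$ independent,
\begin{equation}\label{4.1}
\biggl(\frac{\cL_{0,u_N}}{Nu_N},\
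\Bigl(\frac{\cL_{y,u_N}-\cL_{0,u_N}}{\sqrt{Nu_N}}\Bigr)_{y\in\IZ^2}\biggr)
\law\Bigl(S_\beta,\ \bigl(\sqrt{S_\beta}\,\psi_y\bigr)_{y\in\IZ^2}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $\ve=(Nu_N)^{-1/2}$. Then $\ve\to0$, and $\kappa_N\ve^2\to\beta$ by
\eqref{3.1}. Fix $t\in\IR$, a finite set $\Lambda\subset\IZ^2$ containing $0$, and
a real function $W$ supported in $\Lambda$ with $\sum_yW(y)=0$. Below, $y$ and $y'$
range over $\Lambda$. Define
\[
f(y)=i\ve W(y)+it\ve^2\,1_{\{y=0\}},\qquad F(y,z)=f(y)\,1_J(z),\qquad
\lambda=\tfrac12\cE(W)-it .
\]
Every finite linear combination of the coordinates on the left of \eqref{4.1} has
the form $t\ve^2\cL_{0,u_N}+\ve\sum_yW(y)\cL_{y,u_N}$. By Lemma~\ref{lem2.1}, the
characteristic function of this variable at $1$ is $e^{\Psi_N}$, where
\begin{equation}\label{4.2}
\Psi_N=u_N(F,\phi)=\ve^{-2}\sum_yf(y)\,m_y,\qquad
m_y=\frac1N\sum_{z\in J}\phi(y,z),\qquad|m_y|\le1 .
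\end{equation}
The same combination on the right of \eqref{4.1} is
$tS_\beta+\sqrt{S_\beta}\sum_yW(y)\psi_y$. Conditioning on $S_\beta$ shows that its
characteristic function at $1$ is $E[e^{-\lambda S_\beta}]$. By \eqref{1.6} and
L\'evy's continuity theorem, it suffices to prove that
\begin{equation}\label{4.3}
\Psi_N\longrightarrow-\frac{\lambda}{1+\beta\lambda}.
\end{equation}

Average the equation $\phi=1+G(F\phi)$ over the rod $J_y$:
\[
m_y=1+\sum_{y'}f(y')\,\frac1N\sum_{z\in J}\phi(y',z)\sum_{z'\in J}g(y-y',z'-z).
\]
Insert \eqref{3.2} for the innermost sum. As $|\phi|\le1$ and $f=O(\ve)$, the term
$\delta_N$ contributes $o(\ve)$ by \eqref{3.3}. Hence
\begin{equation}\label{4.4}
m_y=M_N-\frac32\sum_{y'}a(y-y')\,f(y')\,m_{y'}+o(\ve),
\end{equation}
where $M_N$ collects the terms $1$, $\kappa_N$ and $\rho_N$, and \emph{does not
depend on $y$}. Explicitly, by \eqref{4.2} and \eqref{3.3},
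\begin{equation}\label{4.5}
M_N=1+\kappa_N\sum_{y'}f(y')\,m_{y'}
-\sum_{y'}f(y')\,\frac1N\sum_{z\in J}\phi(y',z)\rho_N(z)
=1+\kappa_N\ve^2\,\Psi_N+O(\ve).
\end{equation}

From \eqref{4.4} we first get $m_y=M_N+O(\ve)$. In particular $M_N$ is bounded.
Substituting this for $m_{y'}$ in \eqref{4.4} gives
\begin{equation}\label{4.6}
m_y=M_N\Bigl(1-\frac{3i\ve}2\sum_{y'}a(y-y')W(y')\Bigr)+o(\ve).
\end{equation}
Since $\sum_yW(y)=0$, it follows from \eqref{4.2}, \eqref{4.6} and \eqref{1.5} that
\begin{equation}\label{4.7}
\begin{split}
\Psi_N&=\frac i\ve\sum_yW(y)\,m_y+it\,m_0\\
&=M_N\Bigl(\frac32\sum_{y,y'}W(y)W(y')\,a(y-y')+it\Bigr)+o(1)
=-\lambda M_N+o(1).
\end{split}
\end{equation}
So $\Psi_N$ is bounded too, and \eqref{4.5} becomes $M_N=1+\beta\Psi_N+o(1)$.
Together with \eqref{4.7}, this yields
\[
(1+\beta\lambda)\,\Psi_N=-\lambda+o(1).
\]
As $\operatorname{Re}(1+\beta\lambda)\ge1$, we may divide, and \eqref{4.3} follows.
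\end{proof}

\begin{corollary}[Theorems 4.2 and 4.9 of \cite{SzGFF}]
The limits \eqref{0.3} and \eqref{0.4} hold.
\end{corollary}

\begin{proof}
By \eqref{4.1}, $(\cL_{y,u_N}-\cL_{0,u_N})/(Nu_N)\to0$ in probability for each $y$.
So the field $(\cL_{y,u_N}/(Nu_N))_y$ converges to the flat field with value
$S_\beta$. For $\alpha=\infty$ we have $S_\beta=1$, which gives \eqref{0.4}. For
$Nu_N=\alpha\log N$ we get \eqref{0.3} with $R=\sqrt{\alpha S_\beta}$, and this
variable has the required law by \eqref{1.7}.
\end{proof}

\begin{remark}\label{rem4.3}
Replace $L_{x,u}$ by the number of visits $\ell_{x,u}$ to $x$. Then \eqref{4.1}
remains true, with $\psi$ replaced by the centered Gaussian field $\widetilde\psi$
such that $\widetilde\psi_0=0$ and
\[
\operatorname{Var}\Bigl(\sum_yW(y)\widetilde\psi_y\Bigr)=\cE(W)-\sum_yW(y)^2
\qquad\text{whenever }\sum_yW(y)=0 .
\]
This field exists, because \eqref{1.5}, $1-\chi\le2$ and Parseval's identity give
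$\cE(W)\ge\frac32\sum_yW(y)^2$.

To prove the claim, keep $f$ and $F$ as above. Let $(Z_n)$ be the jump chain of
$X$, and set $A_n=\sum_{j\ge n}F(Z_j)$ and $\phi(x)=E_x[e^{A_0}]$. By telescoping,
$e^{A_0}-1=\sum_{n\ge0}(1-e^{-F(Z_n)})e^{A_n}$. With $\widetilde F=1-e^{-F}$, the
proof of Lemma~\ref{lem2.1} then gives
\[
|\phi|\le1,\qquad\phi=1+G(\widetilde F\phi),\qquad
\IE\bigl[e^{(F,\ell_{\cdot,u})}\bigr]=e^{u(\widetilde F,\phi)} .
\]
So \eqref{4.2} and \eqref{4.4}--\eqref{4.6} hold with $f$ replaced by
$1-e^{-f}=f+\frac12\ve^2W^2+O(\ve^3)$. The extra term adds
$\frac12M_N\sum_yW(y)^2+o(1)$ to \eqref{4.7}. Hence \eqref{4.3} holds with
$\lambda=\frac12(\cE(W)-\sum_yW(y)^2)-it$, which is the claim. The limit of the
differences for $\alpha=\infty$ is (4.78) of \cite{SzGFF}; the case $\alpha<\infty$
is the one left aside there.
\end{remark}

\section{High levels}\label{sec5}

We return to general $d\ge3$. Let $(\gamma_x)_{x\in\IZ^d}$ be the centered Gaussian
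field with covariance $g(x-x')$. The following form of Theorem 5.1 of \cite{SzGFF}
was derived in \cite[Theorem 4.1]{SzIso} from the isomorphism theorem. It is also
immediate from Lemma~\ref{lem2.1}.

\begin{theorem}
As $u\to\infty$, $\bigl((L_{x,u}-u)/\sqrt{2u}\bigr)_x\law(\gamma_x)_x$. In
particular, $(L_{x,u}/u)_x\law(1)_x$ and
$\bigl((L_{x,u}-L_{0,u})/\sqrt{2u}\bigr)_x\law(\gamma_x-\gamma_0)_x$.
\end{theorem}

\begin{proof}
Let $V$ be real with finite support, and $F=iV/\sqrt{2u}$. By \eqref{2.1},
$\phi=1+O(u^{-1/2})$, and therefore $\phi=1+GF+O(u^{-1})$. Consequently
\[
\IE\bigl[e^{(F,L_{\cdot,u}-u)}\bigr]=e^{u(F,\phi-1)}
=\exp\bigl\{-\tfrac12(V,GV)+O(u^{-1/2})\bigr\},
\]
and L\'evy's continuity theorem concludes the proof.
\end{proof}

\end{document}
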